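\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,linktoc=page]{hyperref}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\ep}{\epsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Uncrossing paths and the disjointness gap\\ in the directed landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the directed landscape, the geodesics between two points at fixed times form one of seven networks. Dauvergne and Pankratz showed that the network can be read off from the local minima and the zeroes of the gap sheet, the function which records how much length two paths must give up in order to avoid each other. We give a short proof of their theorem. The main tool is the fact that replacing two paths by their pointwise minimum and maximum preserves their total length. No coalescence theory for disjoint optimizers is needed.
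\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Planar last passage percolation and the other random metrics of the Kardar--Parisi--Zhang (KPZ) class \cite{KPZ} are believed to share a single scaling limit, the directed landscape. Dauvergne, Ortmann, and Vir\'ag \cite{DOV} built this object from Brownian last passage percolation, and convergence has since been proved for further solvable models, see for example \cite{DV}.

The directed landscape $\cL$ assigns a real number $\cL(x,s;y,t)$ to any two space-time points $(x,s),(y,t)$ with $s<t$. It is continuous, and
\begin{equation}\label{E:triangle}
\cL(x,s;y,t)\ge \cL(x,s;z,r)+\cL(z,r;y,t)\qquad\text{whenever } s<r<t.
\end{equation}
A \textbf{path} is a continuous function $\gamma:[s,t]\to\R$. Its \textbf{length} and its \textbf{loss} are
\begin{equation}\label{E:length}
\|\gamma\|=\inf_{s=t_0<\dots<t_k=t}\ \sum_{i=1}^k\cL(\gamma(t_{i-1}),t_{i-1};\gamma(t_i),t_i),
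\qquad
\rho(\gamma)=\cL(\gamma(s),s;\gamma(t),t)-\|\gamma\|.
\end{equation}
The loss is nonnegative, and a \textbf{geodesic} is a path of loss zero. The geodesics between two given points make up their \textbf{geodesic network}. This is usually a single path, but not always: Dauvergne \cite{Dau27} found that $27$ different graphs occur. When the start and end times are fixed to be $0$ and $1$, only the seven networks of Figure \ref{F:networks} remain. Here we distinguish a network from its reflections in space and time.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.9cm,y=0.9cm,very thick,line join=round]
\draw (0,0)--(0,3);
\draw (1,0)--(1,1.5) (1,1.5)--(0.75,2.25)--(1,3)--(1.25,2.25)--cycle;
\draw (2,1.5)--(2,3) (2,0)--(1.75,0.75)--(2,1.5)--(2.25,0.75)--cycle;
\draw (3,1)--(3,2) (3,0)--(2.8,0.5)--(3,1)--(3.2,0.5)--cycle
      (3,2)--(2.8,2.5)--(3,3)--(3.2,2.5)--cycle;
\foreach \i in {4,5,6}{
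  \draw (\i,0)--(\i-0.25,0.7)--(\i-0.25,2.3)--(\i,3)--(\i+0.25,2.3)--(\i+0.25,0.7)--cycle;}
\draw (4.75,1.1)--(5.25,1.9) (6.25,1.1)--(5.75,1.9);
\foreach \i/\lab in {0/I,1/IIa,2/IIb,3/III,4/IV,5/Va,6/Vb}{
  \fill (\i,0) circle (2pt); \fill (\i,3) circle (2pt); \node at (\i,-0.5) {\lab};}
\end{tikzpicture}
\caption{Networks from $(x,0)$, at the bottom, to $(y,1)$, at the top.}
\label{F:networks}
\end{figure}

The \textbf{gap sheet} is the function
\[
G(x,y)=2\cL(x,0;y,1)-\sup_{\tau_1,\tau_2}\big(\|\tau_1\|+\|\tau_2\|\big)=\inf_{\tau_1,\tau_2}\big(\rho(\tau_1)+\rho(\tau_2)\big),
\]
where $\tau_1,\tau_2$ range over paths from $(x,0)$ to $(y,1)$ that do not meet during $(0,1)$. Dauvergne and Pankratz \cite{DP} discovered that $G$ determines the network of every pair $(x,y)$, and the purpose of this paper is to give a simpler proof of their result. To state it, put $G_x=G(x,\cdot)$, $\hat G_y=G(\cdot,y)$, and $Z=G^{-1}(\{0\})$, and define the open quadrants
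\[
Q^{-,+}_{x,y}=(-\infty,x)\times(y,\infty),\qquad Q^{+,-}_{x,y}=(x,\infty)\times(-\infty,y).
\]
Consider four conditions on a point $(x,y)$:
\begin{itemize}[nosep,leftmargin=4em]
\item[(M1)] $G_x$ has a local minimum at $y$.
\item[(M2)] $\hat G_y$ has a local minimum at $x$.
\item[(Z1)] $(x,y)$ is a limit point of $Z\cap Q^{-,+}_{x,y}$.
\item[(Z2)] $(x,y)$ is a limit point of $Z\cap Q^{+,-}_{x,y}$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.1]{DP}}]\label{T:main}
Almost surely, for all $x,y\in\R$, the network from $(x,0)$ to $(y,1)$ is one of those in Figure \ref{F:networks}. It has type
\begin{enumerate}[nosep]
\item \textup{I} if and only if \textup{(M1)} and \textup{(M2)} both fail;
\item \textup{IIa} if and only if \textup{(M1)} holds and \textup{(M2)} fails;
\item \textup{IIb} if and only if \textup{(M2)} holds and \textup{(M1)} fails;
\item \textup{III} if and only if $(x,y)\notin Z$ and \textup{(M1)} and \textup{(M2)} both hold;
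\item \textup{IV} if and only if $(x,y)\in Z$ and \textup{(Z1)} and \textup{(Z2)} both hold;
\item \textup{Va} if and only if $(x,y)\in Z$, \textup{(Z1)} fails, and \textup{(Z2)} holds;
\item \textup{Vb} if and only if $(x,y)\in Z$, \textup{(Z1)} holds, and \textup{(Z2)} fails.
\end{enumerate}
Moreover, every local minimum of $G_x$ or $\hat G_y$ is strict.
\end{theorem}

The paper \cite{DP} also contains a version for semi-infinite geodesics, which we do not treat. For more on semi-infinite networks, see Rassoul-Agha and Sweeney \cite{RS}.

\subsubsection*{A note on the proofs}

We keep the framework of \cite{DP}, arguing deterministically from a short list of almost sure properties. We also take two preliminary observations from that paper: that $3$-stars are absent at fixed times, and that two loops of a network cannot be joined at a single point. Both are proved again below. The arguments for the correspondence itself are different.

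For parts 1--4, the proof in \cite{DP} determines how optimal disjoint pairs sit relative to geodesics. Near a point where the network does not fork, it then builds an infinite sequence of forking networks along which the gap is smaller. It also uses overlap convergence of optimal disjoint pairs, which calls for an appendix showing that weakly ordered optimizers are disjoint. We need none of these steps. At a local minimum we uncross one optimal pair against two nearby geodesics, and a single inequality, \eqref{E:key1}, shows that the two leftover paths are the geodesics of a fork. The converse comes from a second inequality of the same shape, \eqref{E:key2}.

For parts 5--7, the proof in \cite{DP} sorts nearby endpoints by the branch their geodesics follow, and finds zeroes through a two-stage extremal choice. We instead show that a bridge across the network is equivalent to the vanishing of a rectangular increment of $\cL(\cdot,0;\cdot,1)$ in the corresponding quadrant (Lemma \ref{L:bridge}). Since increments are additive, the zeroes never have to be located.

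The tools have a history. Taking minima and maxima of paths is a standard device in last passage percolation, see \cite{BGHH,DZ}. Lemma \ref{L:bisect} is one half of a formula that Dauvergne and Zhang \cite[Proposition 5.9]{DZ} obtained through the Airy line ensemble. That formula appears in \cite[Section 4]{DP} in a study of one-sided minima, after parts 1--4 have been established. Lemma \ref{L:support} is a form of the theorem of Bates, Ganguly, and Hammond \cite{BGH} that $Z$ is the support of the shock measure; for the underlying link between rectangular increments and disjointness, see also \cite{BasuGH} and \cite[Lemma 3.15]{GZ}. We give complete proofs of both lemmas.

\subsubsection*{Outline of the paper}

Section \ref{S:background} proves the uncrossing identity and lists the results that we quote. Section \ref{S:I-III} identifies the seven networks and proves parts 1--4 of Theorem \ref{T:main}. Section \ref{S:IV-V} proves parts 5--7.

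\subsubsection*{Common notation}

A path or geodesic \textbf{for $(x,y)$} runs from $(x,0)$ to $(y,1)$. When $(x,y)$ is understood, $L$ and $R$ denote its leftmost and rightmost geodesics. The paths $\gamma\wedge\gamma'$ and $\gamma\vee\gamma'$ are the pointwise minimum and maximum of $\gamma,\gamma'$ on their common domain. If $\gamma(t)=\gamma'(t)$, then $\gamma\oplus_t\gamma'$ is the path that follows $\gamma$ up to time $t$ and $\gamma'$ afterwards.

\section{Background}\label{S:background}

\subsection{Paths and uncrossing}

By \eqref{E:triangle}, refining a partition cannot increase the sum in \eqref{E:length}. Hence length is additive under concatenation. It follows that a segment of a geodesic is a geodesic, and that replacing such a segment by another geodesic with the same endpoints again gives a geodesic.

\begin{lemma}\label{L:uncross}
Let $\gamma,\gamma'$ be paths on the same time interval. Then
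\begin{equation}\label{E:uncross-length}
\|\gamma\wedge\gamma'\|+\|\gamma\vee\gamma'\|=\|\gamma\|+\|\gamma'\|.
\end{equation}
If one path is weakly to the left of the other at both ends, for instance if they share an endpoint, then
\begin{equation}\label{E:uncross}
\rho(\gamma\wedge\gamma')+\rho(\gamma\vee\gamma')=\rho(\gamma)+\rho(\gamma').
\end{equation}
If $\gamma'$ is a geodesic with the same starting point as $\gamma$, and $\gamma(t)=\gamma'(t)$, then
\begin{equation}\label{E:switch}
\rho(\gamma\oplus_t\gamma')\le\rho(\gamma).
\end{equation}
\end{lemma}

\begin{proof}
By inserting zeroes of $\gamma-\gamma'$, any partition can be refined so that $\gamma-\gamma'$ never has strictly opposite signs at consecutive partition points. For such a partition, the sums in \eqref{E:length} for $\gamma\wedge\gamma'$ and $\gamma\vee\gamma'$ together have the same terms as the sums for $\gamma$ and $\gamma'$. Taking the infimum over these partitions gives \eqref{E:uncross-length}. Under the hypothesis of \eqref{E:uncross}, the minimum has the endpoints of one of the two paths and the maximum has the endpoints of the other, so \eqref{E:uncross} follows. In the last case, additivity of length gives $\rho(\gamma\oplus_t\gamma')+\rho(\gamma'\oplus_t\gamma)=\rho(\gamma)$, which implies \eqref{E:switch}.
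\end{proof}

\subsection{The extended landscape}

A \textbf{disjoint pair} is a pair $\tau=(\tau_1,\tau_2)$ of paths on $[s,t]$ with $\tau_1<\tau_2$ on $(s,t)$. For $\x=(x_1,x_2)$ and $\y=(y_1,y_2)$ with $x_1\le x_2$ and $y_1\le y_2$, the \textbf{extended landscape} of \cite{DZ} is
\[
\cL(\x,s;\y,t)=\sup\big\{\|\tau_1\|+\|\tau_2\|:\ \tau\text{ is a disjoint pair},\ \tau(s)=\x,\ \tau(t)=\y\big\}.
\]
A disjoint pair attaining the supremum is an \textbf{optimizer}. An optimizer for $(x,y)$ is one made of two paths for $(x,y)$; its total loss is $G(x,y)$.

\subsection{Geodesic networks}

The network of $(x,y)$ is the union of the graphs of its geodesics. In words, the types in Figure \ref{F:networks} are as follows, where $0<s<t<1$. In types I, IIa, IIb, III, and IV, the network consists of $L$ and $R$ alone, and the set of times in $(0,1)$ at which they agree is, respectively,
\[
(0,1),\qquad (0,t],\qquad [s,1),\qquad [s,t],\qquad \emptyset.
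\]
In type Va we have $L<R$ on $(0,1)$, and there is one further segment, the bridge, which leaves $L$ at time $s$ and stays strictly between $L$ and $R$ until it joins $R$ at time $t$. In type Vb the bridge leaves $R$ and joins $L$.

\subsection{The almost sure set}

Let $\Omega$ be an event of probability one on which the following hold.

\begin{enumerate}[label=\textbf{P.\arabic*},ref=P.\arabic*]
\item\label{P:ext} \textit{Optimizers exist} \cite[Theorems 1.4, 1.6, 1.7]{DZ}. The supremum defining $\cL(\x,s;\y,t)$ is always attained. It is finite and continuous, and it satisfies \eqref{E:triangle} with pairs $\x,\y,\z$ in place of $x,y,z$. (The cited composition law gives this inequality at rational points, and continuity gives it everywhere.)

\item\label{P:extreme} \textit{Extreme geodesics exist} \cite[Lemma 13.2]{DOV}. Any two points at different times are joined by a leftmost and a rightmost geodesic, and every geodesic joining them lies weakly between these two.

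\item\label{P:compact} \textit{Geodesics are precompact in overlap} (\cite[Lemma 3.1]{DSV} together with \cite[Proposition 3.5]{Dau27}). Let $\pi_n$ be geodesics from $(x_n,s)$ to $(y_n,t)$, where $x_n\to x$ and $y_n\to y$. After passing to a subsequence, there is a geodesic $\pi$ from $(x,s)$ to $(y,t)$ such that, for each $r\in(s,t)$, we have $\pi_n(r)=\pi(r)$ for all large $n$.

\item\label{P:bubble} \textit{No bubbles} (\cite[Theorem 1]{Bha} or \cite[Lemma 3.3]{Dau27}). If $\pi$ is a geodesic on $[s,t]$ and $s<s'<t'<t$, then $\pi|_{[s',t']}$ is the only geodesic joining its endpoints.

\item\label{P:star} \textit{No $3$-stars at times $0$ and $1$.} No point $(z,0)$ or $(z,1)$ is a \textbf{$3$-star point}, meaning the common starting point, or common ending point, of three geodesics on the same time interval that are otherwise disjoint.
\end{enumerate}

To see that \ref{P:star} is almost sure, we use \cite[Theorem 1.5]{Dau27}: almost surely, the set of $3$-star points has Hausdorff dimension $2$ for the metric $|x-x'|^{1/2}+|t-t'|^{1/3}$. The set $T$ of their time coordinates therefore has Euclidean dimension at most $2/3$, and so has Lebesgue measure zero. By time stationarity \cite[Lemma 10.2]{DOV}, $\mathbb P(t\in T)$ does not depend on $t$, and by Fubini's theorem it is zero.

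From here on we work on $\Omega$, and no more probability is used. The five properties are preserved by the reflections $z\mapsto -z$ of space and $t\mapsto 1-t$ of time, so any consequence of them also holds in reflected form.

\section{Networks I--III}\label{S:I-III}

We first reduce the type of a network to the behaviour of its geodesics near their endpoints. Say that $(x,y)$ \textbf{forks at time $1$} if $L<R$ on $(1-\ep,1)$ for some $\ep>0$, and define forking at time $0$ in the same way. An \textbf{LR-geodesic} is a geodesic for $(x,y)$ that agrees with $L$ near time $0$ and with $R$ near time $1$. An \textbf{RL-geodesic} agrees with $R$ near time $0$ and with $L$ near time $1$.

\begin{lemma}\label{L:types}
Every $(x,y)$ has at most four geodesics.
\begin{enumerate}[nosep]
\item If $(x,y)\notin Z$, then $L$ and $R$ meet during $(0,1)$. The type is \textup{I}, \textup{IIa}, \textup{IIb}, or \textup{III} according to whether $(x,y)$ forks at neither time, only at time $1$, only at time $0$, or at both.
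\item If $(x,y)\in Z$, then $L<R$ on $(0,1)$, and there cannot be both an LR-geodesic and an RL-geodesic. The type is \textup{Va} if there is an LR-geodesic, \textup{Vb} if there is an RL-geodesic, and \textup{IV} otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{P:bubble}, the times in $(0,1)$ at which two geodesics for $(x,y)$ agree form an interval, possibly empty. So near each endpoint the two either agree or are disjoint, and they are equal if they agree near both endpoints. By \ref{P:star}, every geodesic then agrees with $L$ or $R$ near each endpoint. Thus the only geodesics are $L$, $R$, at most one LR-geodesic, and at most one RL-geodesic. Also, since optimizers exist, $(x,y)\in Z$ exactly when there are two disjoint geodesics, that is, when $L<R$ on $(0,1)$.

Suppose $(x,y)\notin Z$, and take $t$ in the interval $I=\{r\in(0,1):L(r)=R(r)\}$. The LR- and RL-geodesics are $L\oplus_tR$ and $R\oplus_tL$, so the network consists of $L$ and $R$ alone. If $I=\{t\}$, then $(L,R)$ is a disjoint pair on both $[0,t]$ and $[t,1]$. The inequality in \ref{P:ext} then gives $\cL((x,x),0;(y,y),1)\ge\|L\|+\|R\|$, so $(x,y)\in Z$, a contradiction. Hence $I$ has positive length, which proves part 1.

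Suppose $(x,y)\in Z$. An LR-geodesic $\pi$ and an RL-geodesic $\pi'$ would have to meet at some $t\in(0,1)$. Comparing near the endpoints, we would get $\pi\oplus_t\pi'=L$ and $\pi'\oplus_t\pi=R$, and so $L(t)=R(t)$, which is false. Finally, an LR-geodesic agrees with $L$ on an initial interval and with $R$ on a final interval, and lies strictly between them at all other times. This is type Va, and the RL case is its mirror image.
\end{proof}

To study local minima, we let the two paths of a disjoint pair end at different points. Fix $x$, and for $a\le b$ let
\[
D(a,b)=\cL(x,0;a,1)+\cL(x,0;b,1)-\cL((x,x),0;(a,b),1).
\]
This is the least total loss of a disjoint pair made of a path for $(x,a)$ and a path for $(x,b)$. By \ref{P:ext} it is continuous, and $D(y,y)=G_x(y)$.

\begin{lemma}\label{L:bisect}
For all $a<b$, we have $\min_{[a,b]}G_x\le D(a,b)$.
\end{lemma}

\begin{proof}
Let $\tau$ attain $D(a,b)$, let $c=(a+b)/2$, and let $\pi$ be a geodesic for $(x,c)$. Let $t\in[0,1)$ be the last time at which $\pi$ meets $\tau_1$ or $\tau_2$, say $\pi(t)=\tau_i(t)$. Then $\tau_1<\pi<\tau_2$ on $(t,1]$, so replacing $\tau_i$ by $\tau_i\oplus_t\pi$ keeps the pair disjoint. By \eqref{E:switch} the loss does not increase. Therefore
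\[
\min\{D(a,c),D(c,b)\}\le D(a,b).
\]
Repeating this gives nested intervals $[a_n,b_n]$ that shrink to a point $z\in[a,b]$ and satisfy $D(a_n,b_n)\le D(a,b)$. By continuity, $G_x(z)\le D(a,b)$.
\end{proof}

\begin{prop}\label{P:min-fork}
If $G_x$ has a local minimum at $y$, strict or not, then $(x,y)$ forks at time $1$.
\end{prop}

\begin{proof}
Choose $a<y<b$ with $G_x(y)=\min_{[a,b]}G_x$. Let $\tau$ be an optimizer for $(x,y)$, and let $\pi_a,\pi_b$ be geodesics for $(x,a)$ and $(x,b)$. Then $(\tau_1\wedge\pi_a,\tau_2\vee\pi_b)$ is a disjoint pair ending at $(a,b)$. By Lemma \ref{L:bisect} and \eqref{E:uncross},
\begin{equation}\label{E:key1}
G_x(y)\le\rho(\tau_1\wedge\pi_a)+\rho(\tau_2\vee\pi_b)=G_x(y)-\rho(\tau_1\vee\pi_a)-\rho(\tau_2\wedge\pi_b).
\end{equation}
Hence $\tau_1\vee\pi_a$ and $\tau_2\wedge\pi_b$ are both geodesics for $(x,y)$. Since $a<y<b$, they equal $\tau_1$ and $\tau_2$ near time $1$. So $L\le\tau_1<\tau_2\le R$ on some interval $(1-\ep,1)$.
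\end{proof}

For the converse, we take an optimizer for a nearby point and redirect it into the two arms of the fork. An auxiliary geodesic $\sigma$ steers the right path onto $R$, see Figure \ref{F:sigma}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.1cm,y=1cm,line join=round]
\draw[dashed] (-1.8,1.8) node[left]{$r$}--(3.8,1.8);
\draw[dashed] (-1.8,2.8) node[left]{$t$}--(3.8,2.8);
\draw[very thick] (0,0)--(0,0.8)--(-1,1.5)--(-1,3.2)--(0,4)--(1,3.2)--(1,1.5)--(0,0.8);
\draw[very thick,blue] (3.2,1.8)--(1.04,2.5)--(1.04,3.2)--(1.5,4);
\fill (0,0) circle (2pt) node[below]{$x$};
\fill (0,4) circle (2pt) node[above]{$y$};
\fill (1.5,4) circle (2pt) node[above]{$z$};
\fill (3.2,1.8) circle (2pt) node[below]{$M$};
\node at (-0.75,2.25) {$L$}; \node at (0.75,2.25) {$R$}; \node[blue] at (2.3,2.35) {$\sigma$};
\end{tikzpicture}
\caption{The geodesic $\sigma$ in the proof of Proposition \ref{P:fork-min}.}
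\label{F:sigma}
\end{figure}

\begin{prop}\label{P:fork-min}
If $(x,y)$ forks at time $1$, then $G_x$ has a strict local minimum at $y$.
\end{prop}

\begin{proof}
As $(x,y)$ has finitely many geodesics, we can fix $r\in(0,1)$ such that $L<R$ on $[r,1)$, and such that every geodesic for $(x,y)$ which agrees with $R$ near time $1$ does so on all of $[r,1]$. If the claim fails then, after reflecting space if necessary, there is a strictly decreasing sequence $z_n\to y$ with $G_x(z_n)\le G_x(y)$.

\textbf{Step 1: choosing $\sigma$.} Let $\tau^n$ be an optimizer for $(x,z_n)$. The pairs $(\tau^n_1\wedge\tau^1_1,\tau^n_2\wedge\tau^1_2)$ and $(\tau^n_1\vee\tau^1_1,\tau^n_2\vee\tau^1_2)$ are disjoint pairs for $(x,z_n)$ and $(x,z_1)$. By \eqref{E:uncross} their losses add up to $G_x(z_n)+G_x(z_1)$, so both are optimizers. Replacing $\tau^n$ by the first of them, we may assume that
\[
\tau^n_2(r)\le M:=\max\{\tau^1_2(r),R(r)\}\qquad\text{for all }n.
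\]
Let $\sigma_n$ be the rightmost geodesic from $(M,r)$ to $(z_n,1)$. By \eqref{E:uncross}, $\sigma_n\vee R$ is a geodesic with the same endpoints, so $\sigma_n\ge R$. By \ref{P:compact}, a subsequence of the $\sigma_n$ converges in overlap to a geodesic $\sigma_\infty\ge R$ ending at $(y,1)$. By \ref{P:star} we cannot have $L<R<\sigma_\infty$ throughout $(r,1)$, so $\sigma_\infty(t)=R(t)$ for some $t\in(r,1)$. Fix $n$ with $\sigma_n(t)=R(t)$, and write $z,\tau,\sigma$ for $z_n,\tau^n,\sigma_n$.

\textbf{Step 2: redirecting $\tau$.} Let $\beta$ be the path for $(x,z)$ that equals $\tau_2\vee R$ on $[0,r]$ and $(\tau_2\vee R)\wedge\sigma$ on $[r,1]$. It is continuous by the choice of $M$, and $\beta(t)=R(t)$. Since $\sigma\ge R$, we have $(\tau_2\vee R)\vee\sigma=\tau_2\vee\sigma$. Applying \eqref{E:uncross} first on $[r,1]$ and then on $[0,1]$ gives
\[
\rho(\beta)=\rho(\tau_2\vee R)-\rho(\tau_2\vee\sigma)\le\rho(\tau_2)-\rho(\tau_2\vee\sigma).
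\]
Now $(\tau_1\wedge L,\ \beta\oplus_tR)$ is a disjoint pair for $(x,y)$: its paths are separated by $\tau_1<\tau_2$ on $(0,r]$, and by $L<R$ on $[r,1)$. By \eqref{E:switch}, \eqref{E:uncross}, and the last display,
\begin{equation}\label{E:key2}
G_x(y)\le\rho(\tau_1\wedge L)+\rho(\beta)\le G_x(z)-\rho(\tau_1\vee L)-\rho(\tau_2\vee\sigma).
\end{equation}
As $G_x(z)\le G_x(y)$, both $\tau_1\vee L$ and $\tau_2\vee\sigma$ are geodesics. The second has the endpoints of the rightmost geodesic $\sigma$, so
\[
\tau_1(t)<\tau_2(t)\le\sigma(t)=R(t).
\]
By \eqref{E:uncross}, $(\tau_1\vee L)\wedge R$ is a geodesic for $(x,y)$. It agrees with $R$ near time $1$ because $z>y$, but it is strictly to the left of $R$ at time $t$. This contradicts the choice of $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}, parts 1--4]
By Propositions \ref{P:min-fork} and \ref{P:fork-min}, (M1) is equivalent to forking at time $1$, and every local minimum of $G_x$ is strict. By reflecting time, (M2) is equivalent to forking at time $0$, and every local minimum of $\hat G_y$ is strict. Points of $Z$ fork at both times, so Lemma \ref{L:types} gives parts 1--4, as well as the fact that only seven types occur.
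\end{proof}

\section{Networks IV--V}\label{S:IV-V}

By Lemma \ref{L:types}, it remains to detect LR- and RL-geodesics from the set $Z$. Write $\cS(x,y)=\cL(x,0;y,1)$. For a rectangle $B=[a,b]\times[c,d]$ with $a<b$ and $c<d$, set
\[
\Delta(B)=\cS(a,c)+\cS(b,d)-\cS(a,d)-\cS(b,c).
\]
This quantity is continuous in the corners of $B$, and is additive when $B$ is cut into a grid of smaller rectangles. If $\pi$ and $\pi'$ are any geodesics for $(a,d)$ and $(b,c)$, then \eqref{E:uncross-length} gives
\begin{equation}\label{E:Delta}
\Delta(B)=\rho(\pi\wedge\pi')+\rho(\pi\vee\pi')\ge0.
\end{equation}
Call $B$ \textbf{null} if $\Delta(B)=0$. By additivity and \eqref{E:Delta}, any rectangle contained in a null rectangle is null. Moreover,
\begin{equation}\label{E:meet}
\text{if a geodesic for $(a,c)$ meets a geodesic for $(b,d)$, then $B$ is null.}
\end{equation}
Indeed, exchanging their tails at a meeting point produces paths for $(a,d)$ and $(b,c)$ of total length $\cS(a,c)+\cS(b,d)$, so $\Delta(B)\le 0$.

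\begin{lemma}\label{L:bridge}
A point $(x,y)$ has an LR-geodesic if and only if $[x-\ep,x]\times[y,y+\ep]$ is null for some $\ep>0$. It has an RL-geodesic if and only if $[x,x+\ep]\times[y-\ep,y]$ is null for some $\ep>0$.
\end{lemma}

\begin{proof}
By reflecting space, it is enough to prove the first statement. Suppose that the rectangle is null, and let $\pi$ be a geodesic for $(x-\ep,y+\ep)$. By \eqref{E:Delta} with $\pi'=R$, the path $\pi\wedge R$ is a geodesic for $(x-\ep,y)$. By \eqref{E:uncross}, $(\pi\wedge R)\vee L$ is then a geodesic for $(x,y)$. It is an LR-geodesic, since $\pi<L$ near time $0$ and $\pi>R$ near time $1$.

Conversely, let $\gamma$ be an LR-geodesic, and choose $0<s<t<1$ with $\gamma(s)=L(s)$ and $\gamma(t)=R(t)$. Take geodesics $\pi_n$ for $(x-1/n,y)$ and $\pi_n'$ for $(x,y+1/n)$. By \eqref{E:uncross} we may replace them by $\pi_n\wedge L$ and $\pi'_n\vee R$, so that $\pi_n\le L$ and $\pi'_n\ge R$. Their subsequential limits in \ref{P:compact} can then only be $L$ and $R$. Hence for some $n$ we have both $\pi_n(s)=\gamma(s)$ and $\pi'_n(t)=\gamma(t)$. Now $\pi_n\oplus_s\gamma$ is a geodesic for $(x-1/n,y)$ that meets $\pi'_n$ at time $t$. By \eqref{E:meet}, the rectangle $[x-1/n,x]\times[y,y+1/n]$ is null.
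\end{proof}

\begin{lemma}\label{L:support}
A rectangle is null if and only if its interior contains no point of $Z$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:bridge}, an interior point of a null rectangle has both an LR-geodesic and an RL-geodesic. By Lemma \ref{L:types}, it is not in $Z$.

For the converse, we first show that each $(x,y)\notin Z$ is the centre of a null square. Take $t\in(0,1)$ with $L(t)=R(t)$, so that every geodesic for $(x,y)$ passes through $(L(t),t)$. Choose geodesics for $(x-1/n,y-1/n)$ and for $(x+1/n,y+1/n)$. Applying \ref{P:compact} to the two sequences in turn, we find $n$ for which both pass through this point. By \eqref{E:meet}, the square with these two corners is null.

Now suppose that the interior of $B$ avoids $Z$, and let $B'$ be a closed rectangle in this interior. The interiors of null squares cover the compact set $B'$, so each cell of a fine enough grid on $B'$ lies in a null square. By additivity, $\Delta(B')=0$. Letting the corners of $B'$ tend to those of $B$ gives $\Delta(B)=0$.
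\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}, parts 5--7]
By Lemmas \ref{L:bridge} and \ref{L:support}, the point $(x,y)$ has an LR-geodesic if and only if $Z$ avoids $(x-\ep,x)\times(y,y+\ep)$ for some $\ep>0$, that is, if and only if (Z1) fails. In the same way, it has an RL-geodesic if and only if (Z2) fails. Parts 5--7 now follow from Lemma \ref{L:types}.
\end{proof}

\end{document}
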